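\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, tikz}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Asso}{\mathrm{Asso}}

\title{Mutually Painted Tropical Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kerr and Palcic showed that the paintings of a tropical complex by an affine function are indexed by the faces of a secondary polytope. We extend this to any number of tropical complexes which paint one another. It follows that constrainahedra, biassociahedra and $(m,n)$-multiplihedra are secondary polytopes. We also answer a question of Bottman and Kerr. A $2$-associahedron with at least four marked points is a secondary polytope if and only if all of its marked points lie on one line, and otherwise it is not even a face of one.
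\end{abstract}
\maketitle

\section{Introduction}
In \cite{kp}, Kerr and Palcic colored a tropical complex by comparing its polynomial with an affine function of fixed slope. Their main theorem \cite[Theorem~3.6]{kp} identifies the fan of these paintings with a secondary fan, and it implies that multiplihedra are secondary polytopes. Here and below, such statements are meant up to combinatorial equivalence. This paper replaces the affine function by any number of further tropical complexes. Each complex carries a level function, and each of its vertices paints all of the other complexes. Our main result, Theorem~\ref{thm:main}, says that these mutual paintings always form a secondary fan. The fan of \cite{kp} is the case of two complexes, one of which is a point. The configuration we use is a free sum glued at an exterior point. Triangulations of free sums glued at an interior point were classified in \cite{ajp}.

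As a first application, Theorem~\ref{thm:shuffle} shows that all shuffles of associahedra and anti-associahedra, in the sense of Chapoton and Pilaud \cite{cp}, are secondary polytopes. These include the $(m,n)$-multiplihedra, the biassociahedra and the constrainahedra of \cite{bp}. Shuffles of associahedra were previously realized as deformed permutahedra in \cite{cp} and as pivot rule polytopes in \cite{bls, pp}.

Multiplihedra are also the simplest of Bottman's $2$-associahedra beyond the associahedra. Following a suggestion of Kerr, Bottman asked in \cite[Section~1.3]{bottman} whether $2$-associahedra can be realized as convex polytopes, and in particular as secondary or fiber polytopes. Backman, Bottman and Poliakova realized them by fans in \cite{bbp1} and announced a polytopal realization in \cite{bbp2}. We show that the answer for secondary polytopes is negative. By Theorem~\ref{thm:classification}, a $2$-associahedron with at least four marked points is a secondary polytope, or a face of one, exactly when it is concentrated, meaning that all marked points lie on one line. The positive half of this statement is asserted without proof in a remark of \cite[Section~3]{bbp2}. We derive it from Theorem~\ref{thm:main}, using a different fan. The bound of four points cannot be lowered in any dimension $\geq 2$. We do not classify the non-concentrated $2$-associahedra with two or three marked points.

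\section{Background and notation}
We recall some material from \cite{gkz, bfs, kp} in homogeneous form.

\subsection{Secondary polytopes}
A \textbf{configuration} is a finite family $A$ of vectors which spans a real vector space $E$ and on which some linear function is positive. We allow the empty configuration in $E = 0$. A marked polytope $(Q,A)$, that is, a finite set $A$ with full dimensional convex hull $Q \subset V$, becomes a configuration in $V \oplus \R$ through $a \mapsto (a,1)$. If repeated points are allowed, every nonempty configuration arises in this way up to a positive rescaling of its vectors, and rescaling does not affect the combinatorics below.

For $\eta \in \R^A$ consider the polyhedron
\[
\Pi_\eta = \{ \ell \in E^* : \ell (a) \leq \eta (a) \textnormal{ for all } a \in A \}.
\]
It is full dimensional and contains no line. The \textbf{marking} of $\ell \in \Pi_\eta$ is the set $\{a \in A : \ell (a) = \eta (a)\}$. The \textbf{coherent subdivision} $\cS_\eta$ is the set of all markings, including the empty one, and its elements are called \textbf{cells}. Cells correspond to nonempty faces of $\Pi_\eta$. We write $\ell_X$ for the vertex corresponding to a maximal cell $X$.

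\begin{theorem}\cite{gkz}
The nonempty sets $C^\circ_{\cS} = \{\eta : \cS_\eta = \cS\}$ are the relative interiors of the cones of a complete fan in $\R^A$, the \textbf{secondary fan}. It is the normal fan of a polytope $\Sigma (A)$, the \textbf{secondary polytope}.
\end{theorem}

A maximal cell $X$ spans $E$, so $\ell_X$ depends linearly on $\eta \in C^\circ_{\cS}$.

The secondary fan descends to $N = \R^A / E^*$. Let $b_a \in N$ be the class of the standard basis vector $e_a$. By definition, $X \in \cS_\eta$ if and only if the class of $\eta$ is a strictly positive combination of the $b_a$ with $a \notin X$. We call a cone generated by some of the $b_a$ a \textbf{Gale cone}.

\begin{proposition}\cite[Section~4]{bfs} \label{prop:gale}
Every Gale cone is a union of cones of the secondary fan in $N$, and every cone of this fan is an intersection of Gale cones.
\end{proposition}

\subsection{Tropical complexes}
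For a marked polytope $(Q,A)$ in $V$, the tropical polynomial of $\eta$ is $f_\eta (u) = \min_{a \in A} ( u(a) + \eta (a) )$, where $u \in V^*$. Its domains of linearity form the \textbf{tropical $A$-complex} $\mathcal{P}_\eta$. Writing $\ell (v,1) = t - u(v)$, we have
\[
\Pi_\eta = \{ (u,t) : t \leq f_\eta (u) \}.
\]
Thus $\mathcal{P}_\eta$ is the projection of the boundary of $\Pi_\eta$, and its isotopy class is recorded by $\cS_\eta$.

Given $\alpha \in V$ and $c \in \R$, Kerr and Palcic color a vertex $u$ of $\mathcal{P}_\eta$ red, purple or blue according to whether $f_\eta (u) - u(\alpha) - c$ is positive, zero or negative. These colors determine those of the other cells \cite[Proposition~3.4]{kp}. The pairs $(\eta, c)$ with a given subdivision and given colors form a relatively open cone of their painting fan $\mathcal{F}_{A,\alpha}$.

\section{Mutually painted tropical complexes}
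A \textbf{levelled configuration} is a configuration $A \subset E$ together with an arbitrary vector $\alpha \in E$. For $(\eta, c) \in \R^A \times \R$, the \textbf{level} of a maximal cell $X \in \cS_\eta$, or of the dual tropical vertex, is
\[
\lambda (X) = \ell_X (\alpha) + c.
\]
For $\ell \in E^*$, the \textbf{translation} $(\eta, c) \mapsto (\eta + \ell|_A, c - \ell (\alpha))$ changes neither the subdivision nor the levels. We now fix levelled configurations $(A_i, \alpha_i)$ in spaces $E_i$, for $1 \leq i \leq k$.

\begin{definition}
The \textbf{mutual painting} defined by $(\eta_i, c_i)_{i} \in \prod_i (\R^{A_i} \times \R)$ consists of
\begin{enumerate}
\item the subdivisions $\cS_{\eta_1}, \ldots, \cS_{\eta_k}$,
\item the sign of $\lambda (X) - \lambda (Y)$ in $\{+,0,-\}$, for all $i \neq j$ and all maximal cells $X \in \cS_{\eta_i}$ and $Y \in \cS_{\eta_j}$.
\end{enumerate}
\end{definition}

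\begin{example} \label{ex:kp}
Let $A_1$ come from a marked polytope $(Q,A)$, let $\alpha_1 = (\alpha, 1)$, and let $A_2$ be empty. A vertex $u$ of $\mathcal{P}_\eta$ has level $f_\eta (u) - u(\alpha) + c_1$, and the only vertex of the second complex has level $c_2$. With $c = c_2 - c_1$, mutual paintings are the paintings of \cite{kp}.
\end{example}

\begin{example}
Let $(Q,A)$ be a marked polytope and let $A' \subset V$ be finite and nonempty. Let $A_1$ consist of the vectors $(a,1,0)$ and $(a',0,1)$ in $V \oplus \R^2$, let $\alpha_1 = (0,1,-1)$, and let $A_2$ be empty. The first polyhedron is given by $t \leq f_\eta (u)$ and $t' \leq f_{\eta'} (u)$. A mutual painting records the overlay of the two tropical complexes and the sign of $f_\eta - f_{\eta'} - (c_2 - c_1)$ at its vertices. So painting by an arbitrary tropical polynomial is also a special case.
\end{example}

Call $(A, \alpha)$ \textbf{exterior} if $\alpha \neq 0$ and some $\ell \in E^*$ is positive on $A$ and vanishes on $\alpha$. For the first configuration of Example~\ref{ex:kp}, this says that $\alpha \notin Q$. If $(A,\alpha)$ is exterior, put $(E^+, A^+, \alpha^+) = (E,A,\alpha)$. Otherwise introduce two new basis vectors and put
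\[
E^+ = E \oplus \R \rho \oplus \R \beta, \qquad A^+ = A \sqcup \{\rho, \beta\}, \qquad \alpha^+ = \alpha + \rho - \beta.
\]
The result is exterior, because any $\ell$ which is positive on $A$ can be extended by positive values with $\ell (\beta) - \ell (\rho) = \ell (\alpha)$.

\begin{definition}
The \textbf{gluing} $A_1 \star \cdots \star A_k$ is the image of $A_1^+ \sqcup \cdots \sqcup A_k^+$ in the quotient of $E_1^+ \oplus \cdots \oplus E_k^+$ by the relations $\alpha_1^+ = \cdots = \alpha_k^+$.
\end{definition}

A linear function on this quotient is a tuple $(\ell_1, \ldots, \ell_k)$ for which the numbers $\ell_i (\alpha_i^+)$ agree. The functions which show that the factors are exterior form such a tuple, so the gluing is a configuration. It has no repeated points if the $A_i$ have none, since no element of $A_i^+$ is a multiple of $\alpha_i^+$. In Example~\ref{ex:kp} with $\alpha \notin Q$, the gluing adds two vectors with $\rho = \alpha_1 + \beta$. After rescaling, this is the set $\bar{A}_\alpha$ of \cite{kp}.

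\begin{proposition} \label{prop:determine}
Suppose that every $(A_i, \alpha_i)$ is exterior, and regard $\eta = (\eta_1, \ldots, \eta_k)$ as a function on the gluing. Two such functions induce the same subdivision $\cS_\eta$ if and only if the tuples $(\eta_i, 0)_i$ define the same mutual painting.
\end{proposition}
\begin{proof}
For $X \in \cS_{\eta_i}$, let $I_i (X)$ be the set of values $\ell (\alpha_i)$, where $\ell \in \Pi_{\eta_i}$ has marking $X$. It is a linear image of a relatively open face, so it is a point or an open interval. The polyhedron $\Pi_\eta$ consists of the tuples in $\prod_i \Pi_{\eta_i}$ for which the numbers $\ell_i (\alpha_i)$ agree. Therefore
\begin{align} \label{eq:cells}
\cS_\eta = \Big\{ X_1 \sqcup \cdots \sqcup X_k : X_i \in \cS_{\eta_i}, \ \bigcap_i I_i (X_i) \neq \emptyset \Big\}.
\end{align}

We first show that the mutual painting determines this set. The closed face with marking $X$ is the sum of the convex hull of the vertices $\ell_Y$ with $Y \supseteq X$ and the cone $\{\ell \in \Pi_0 : \ell|_X = 0\}$. This cone does not depend on $\eta_i$, and it decides which ends of $I_i (X)$ are infinite. A finite end is the least or the greatest of the levels $\lambda (Y)$ with $Y \supseteq X$. So for $i \neq j$, the painting determines how each end of $I_i (X_i)$ compares with each end of $I_j (X_j)$. Two points or open intervals, with ends $s \leq t$ and $s' \leq t'$, meet if and only if
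\[
(s < t' \textnormal{ and } s' < t) \qquad \textnormal{or} \qquad (s = t' \textnormal{ and } s' = t).
\]
Finitely many intervals have a common point if and only if they meet pairwise. Hence the painting determines $\cS_\eta$.

For the converse, note that $I_i (\emptyset) = \R$. Indeed, we may choose $\ell$ with any prescribed value on $\alpha_i$, and then subtract a large multiple of a function which is positive on $A_i$ and zero on $\alpha_i$. By equation~\eqref{eq:cells}, $\cS_{\eta_i}$ is thus the set of cells of $\cS_\eta$ contained in $A_i$. Moreover, maximal cells $X \in \cS_{\eta_i}$ and $Y \in \cS_{\eta_j}$, with $i \neq j$, have equal levels if and only if $X \sqcup Y \in \cS_\eta$. So on the convex set $C^\circ_{\cS}$, the linear function $\lambda (X) - \lambda (Y)$ vanishes either everywhere or nowhere. In both cases its sign is constant.
\end{proof}

\begin{theorem} \label{thm:main}
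Let $(A_1, \alpha_1), \ldots, (A_k, \alpha_k)$ be any levelled configurations. The subsets of $\prod_i (\R^{A_i} \times \R)$ with a given mutual painting are the relative interiors of the cones of a complete fan. Modulo lineality spaces, this fan is linearly isomorphic to the secondary fan of $A_1 \star \cdots \star A_k$.
\end{theorem}
\begin{proof}
Consider the linear surjections
\[
\R^{A_i} \times \R \longleftarrow \R^{A_i^+} \times \R \longrightarrow \R^{A_i^+} \times \{0\}.
\]
The left map is the identity if $(A_i, \alpha_i)$ is exterior. Otherwise it is
\[
(\eta, c) \mapsto \big(\eta|_{A_i}, \ c + \eta (\rho) - \eta (\beta)\big).
\]
In the latter case, the polyhedron of $A_i^+$ is the product of that of $A_i$ with a quadrant whose vertex is $(\eta (\rho), \eta (\beta))$. So the two subdivisions determine each other, and corresponding vertices have equal levels. The right map is the translation by $c \ell_i$, for a fixed $\ell_i$ with $\ell_i (\alpha_i^+) = 1$. It also preserves subdivisions and levels.

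After taking products over $i$, the partition of the middle space by mutual paintings is therefore the pullback of the partition on either side. By Proposition~\ref{prop:determine}, the partition on the right is that of the secondary fan of the gluing. A partition and its pullback along a linear surjection define complete fans simultaneously, and these fans agree modulo lineality. The theorem follows.
\end{proof}

\begin{definition}
We call $\Sigma (A_1 \star \cdots \star A_k)$ the \textbf{mutual painting polytope} of the $(A_i, \alpha_i)$.
\end{definition}

\section{Shuffles of associahedra as secondary polytopes}
A \textbf{levelled tree} is a planar rooted tree in which every node has at least two children and a real level, with levels strictly decreasing away from the root. If there are $m+1$ leaves, let $y_j$ be the level of the node at which the leaves $j$ and $j+1$ separate. This identifies levelled trees with vectors $y \in \R^m$. The root is recovered from the positions of the largest coordinate, and one continues recursively in the remaining intervals.

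Knowing the underlying tree is the same as knowing, for every interval $I \subset [m] = \{1, \ldots, m\}$, where $y|_I$ attains its maximum. The resulting fan $\cL_m$ is the outer normal fan of Loday's associahedron
\[
\Asso (m) = \sum_{I} \textnormal{conv} \{ e_j : j \in I\}.
\]

\begin{definition}
Let $\mathcal{G}$ be a complete fan in $\R^m$, and let $h_1, \ldots, h_s$ be functions which are linear on its cones. We say that $(A, \alpha)$ \textbf{models} $\mathcal{G}$ \textbf{with levels} $h_1, \ldots, h_s$ if there is a continuous open surjection $y : \R^A \times \R \to \R^m$ for which
\begin{enumerate}
\item the sets $C^\circ_{\cS} \times \R$ are the preimages of the relatively open cones of $\mathcal{G}$,
\item on each of these sets, the functions $\lambda (X)$ are the functions $h_j \circ y$, up to order and repetition.
\end{enumerate}
\end{definition}

\begin{lemma} \label{lem:model}
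Suppose that $(A_i, \alpha_i)$ models $\mathcal{G}_i$ for each $i$. Refine $\mathcal{G}_1 \times \cdots \times \mathcal{G}_k$ by the signs of all differences $h - h'$ of levels belonging to different factors. The resulting fan is combinatorially equivalent to the normal fan of $\Sigma (A_1 \star \cdots \star A_k)$.
\end{lemma}
\begin{proof}
The product of the maps $y$ is a continuous open surjection. The preimages of the relatively open cones of the refinement are the sets with a given mutual painting. For a continuous open map, taking preimages commutes with taking closures, so the two face posets agree. Now apply Theorem~\ref{thm:main}.
\end{proof}

The next lemma is a version of \cite[Lemma~4.1]{kp} for a polygon on a parabola, a configuration which also appears in \cite{dm, bbp2}. Let $P_m^\pm$ be the configuration $\{(j, j^2, 1) : 0 \leq j \leq m+1\}$ with $\alpha = (0, \pm 1, 0)$. It is exterior.

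\begin{lemma} \label{lem:polygon}
For $m \geq 1$, the configuration $P_m^\pm$ models $\pm \cL_m$ with levels $y_1, \ldots, y_m$.
\end{lemma}
\begin{proof}
Changing the signs of $\alpha$ and $c$ changes the signs of all levels, so we only treat $P_m^+$. A linear function on $\R^3$ restricts on the parabola to a polynomial in $x$ of degree at most two, and its value on $\alpha$ is the coefficient of $x^2$. Subdivisions of the polygon are dual to planar trees with $m+1$ leaves, rooted at the side $\{0, m+1\}$. Suppose that the maximal cells $X$ and $Y$ of $\cS_\eta$ meet along the diagonal $\{i,j\}$, with $X$ on the side of the root. Then
\begin{align} \label{eq:bend}
\ell_X - \ell_Y = (\lambda (X) - \lambda (Y)) (x-i)(x-j).
\end{align}
The left side is positive at the vertices of $X$ outside of $[i,j]$, so $\lambda (X) > \lambda (Y)$. Thus $(\eta, c)$ defines a levelled tree $y \in \R^m$.

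Conversely, let a levelled tree be given. Up to translation we may assume that $\ell_X = 0$ for the root cell. Then $c$ must be the level of the root, and equation~\eqref{eq:bend} determines the remaining $\ell_X$. These glue to a piecewise affine function on the polygon which is strictly convex across each chosen diagonal. Its restriction $\eta$ to the vertices induces the given tree and levels. So $y$ is a bijection from pairs $(\eta, c)$ modulo translation to $\R^m$.

On the closed cone of a triangulation, $y_j - c$ is the coefficient of $x^2$ in the polynomial which interpolates $\eta$ on the triangle with middle vertex $j$. Hence this bijection is linear on each cone of a complete fan, and it is a homeomorphism.
\end{proof}

The \textbf{shuffle} of deformed permutahedra in $\R^{m_1}, \ldots, \R^{m_k}$ is the Minkowski sum of their product with all segments $[e_i, e_j]$ for which $i$ and $j$ belong to different factors \cite{cp}. Its normal fan is the product of the normal fans, refined by the corresponding hyperplanes $y_i = y_j$. In \cite{cp}, the $(m,n)$-\textbf{multiplihedron}, \textbf{constrainahedron} and \textbf{biassociahedron} are obtained by shuffling $\Asso (n)$ with, respectively, the permutahedron in $\R^m$, the associahedron $\Asso (m)$ and the anti-associahedron $-\Asso (m)$. The permutahedron is itself the shuffle of $m$ copies of the point $\Asso (1)$.

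\begin{theorem} \label{thm:shuffle}
For any choice of signs, the shuffle of $\pm \Asso (m_1), \ldots, \pm \Asso (m_k)$ is combinatorially equivalent to $\Sigma (P_{m_1}^\pm \star \cdots \star P_{m_k}^\pm)$. In particular, all $(m,n)$-multiplihedra are secondary polytopes. The $(m,n)$-constrainahedron and the $(m,n)$-biassociahedron are the secondary polytopes of
\[
\{ (i, 0, \pm i^2, 0) : 0 \leq i \leq m+1 \} \cup \{ (0, j, j^2, 1) : 0 \leq j \leq n+1 \} \subset \R^4,
\]
with the signs $+$ and $-$ respectively.
\end{theorem}
\begin{proof}
The first statement combines Lemmas~\ref{lem:model} and~\ref{lem:polygon}. An affine function on the displayed set is a pair of polynomials of degree at most two whose quadratic coefficients agree up to the given sign. So this set is the gluing $P_m^\pm \star P_n^+$.
\end{proof}

\section{\texorpdfstring{$2$}{2}-associahedra as secondary polytopes}
Let $\bn = (n_1, \ldots, n_r)$ be a nonzero vector of nonnegative integers, with sum $|\bn|$. The $2$-associahedron $W_\bn$ of \cite{bottman} is the poset of degenerations of $r$ vertical lines with $n_i$ marked points on the $i$-th line. We leave aside the trivial case $\bn = (1)$, so that $W_\bn$ has dimension $|\bn| + r - 3$. As in \cite{bbp1}, we call $\bn$ \textbf{concentrated} if it has only one nonzero entry. The multiplihedra are the $W_{n,0}$.

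We recall Bottman's tree-pairs in a metric form; compare the metric bracketings of \cite{bbp1}. Parametrize the edges of a levelled tree by level, with the root edge running to $+\infty$ and the leaves to $-\infty$. A \textbf{levelled pair} consists of
\begin{enumerate}
\item a levelled tree $T$ with $r$ leaves,
\item a levelled tree $T'$ with $|\bn|$ leaves, taken without planar structure,
\item a continuous level preserving map $T' \to T$ which sends $n_i$ leaves to the $i$-th leaf,
\item at each node of $T'$, a linear order on each set of descending edges which start into the same edge of $T$.
\end{enumerate}
Its \textbf{type} is obtained by forgetting the levels, while remembering the node or edge of $T$ to which each node of $T'$ maps. The types are the elements of $W_\bn$, and one passes to a larger face by letting differences of levels shrink to zero.

The \textbf{bubbles} of a type are the nodes of $T'$ and the points of $T'$ over nodes of $T$. A bubble over an edge of $T$, with $d$ descending edges, has an associahedron $K_d$ of dimension $d-2$. A bubble over a node $v$ of $T$ has a $2$-associahedron $W_{\mathbf{m}}$, where $\mathbf{m}$ counts its descending edges over each descending edge of $v$. By \cite[Theorem~4.1]{bottman}, the face of a type is the product of these posets, except that over each node $v$ one takes their fiber product over the associahedron of $v$. We refer to this as the \textbf{product formula}.

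\subsection{Realizations}
If $\bn$ is concentrated, then $T'$ maps to a single path in $T$, and only the nodes on this path should take part in the painting. A polygon does not have this property, so we need another model for $\cL_m$. The one below is in the spirit of the chamber decomposition of Stanley and Pitman \cite{sp}.

Let $E^*$ have coordinates $z_1, \ldots, z_m, w_1, \ldots, w_{m-1}$, which we view as elements of $E$. Define
\[
R_m = \{ -z_j : 1 \leq j \leq m \} \cup \{ z_j - w_j, \ z_{j+1} - w_j : 1 \leq j < m \}, \qquad \alpha = z_1.
\]
This is a configuration, since its elements are positive at the point where all $z_j = -1$ and all $w_j = -2$.

\begin{lemma} \label{lem:records}
For $m \geq 1$, the configuration $R_m$ models $\cL_m$ with levels $\max (y_1, \ldots, y_j)$, where $1 \leq j \leq m$.
\end{lemma}
\begin{proof}
The vectors $z_j - w_j$, $z_{j+1} - w_j$ and $\alpha$ form a basis of $E$. So each $(\eta, c)$ has a unique translate for which $c = 0$ and $\eta$ vanishes on all $z_j - w_j$ and $z_{j+1} - w_j$. Setting $y_j = -\eta (-z_j)$ for this translate defines a linear surjection $y$, and
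\[
\Pi_\eta = \{ (z,w) : z_j \geq y_j, \ w_j \geq z_j, \ w_j \geq z_{j+1} \}.
\]
A point of $\Pi_\eta$ is a vertex if and only if $w_j = \max (z_j, z_{j+1})$ for all $j$, and every maximal run of equal consecutive $z_j$ contains an index with $z_j = y_j$. In other words, the vertices are obtained by cutting $[m]$ into intervals and letting $z$ be the maximum of $y$ on each of them.

The marking of such a vertex depends only on where $y$ is maximal on each interval and on each union of two consecutive intervals. So the relatively open cone of $\cL_m$ containing $y$ determines the maximal cells, and hence $\cS_\eta$. Conversely, $y|_I$ is maximal at $j \in I$ if and only if there is a vertex for which $z$ is constant on $I$ and $z_j = y_j$. This can be read from the markings. Finally, the level $z_1$ of a vertex is the maximum of $y$ on the first interval, and every initial interval occurs.
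\end{proof}

We write $0^s$ for a string of $s$ zeros. A factor with index $0$ is omitted from a gluing.

\begin{proposition} \label{prop:concentrated}
If $\bn = (0^s, n, 0^t)$, then $W_\bn$ is the poset of nonempty faces of $\Sigma (R_s \star P^+_{n-1} \star R_t)$.
\end{proposition}
\begin{proof}
The tree $T'$ is now planar, and it maps to the path from the root of $T$ to the leaf $s+1$. This map is determined by the levels. So a levelled pair is just a pair of levelled trees. Let $y \in \R^{n-1}$ be the coordinates of $T'$. List the coordinates of $T$ outward from the leaf $s+1$, as $x_1, \ldots, x_s$ on the left and $x'_1, \ldots, x'_t$ on the right. The nodes on the path have the levels
\[
h_i = \max (x_1, \ldots, x_i), \qquad h'_j = \max (x'_1, \ldots, x'_j).
\]
The tree underlying $T$ records the positions of the maxima on all intervals. This is equivalent to the cone of $x$ in $\cL_s$, the cone of $x'$ in $\cL_t$, and the signs of all $h_i - h'_j$. The rest of the type consists of the cone of $y$ in $\cL_{n-1}$ and the signs of all $y_l - h_i$ and $y_l - h'_j$. The result follows from Lemmas~\ref{lem:model}, \ref{lem:polygon} and~\ref{lem:records}.
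\end{proof}

The same method gives non-concentrated examples in every dimension $\geq 2$.

\begin{proposition} \label{prop:three}
For every $s \geq 0$, the $2$-associahedron $W_{(0^s,2,1)}$ is a secondary polytope.
\end{proposition}
\begin{proof}
Let $b_1, \ldots, b_8$ be the vectors $(\pm 1, 0)$, $(0, \pm 1)$, $(\pm 1, \pm 1)$, with the diagonal ones last. Let $O$ consist of the eight coordinate functions on $\{z \in \R^8 : \sum z_i b_i = 0\}$, with $\alpha = -(z_5 + \cdots + z_8)$. They are positive at $(1, \ldots, 1)$. Put
\[
(x,y) = \sum_i \eta_i b_i, \qquad g = c - (\eta_5 + \cdots + \eta_8).
\]
By Proposition~\ref{prop:gale}, the secondary fan of $O$ is the complete fan in the $(x,y)$-plane with rays $b_i$. Setting $t = \eta - z$, the vertices of $\Pi_\eta$ are the expressions $(x,y) = \sum t_i b_i$ with $t \geq 0$ supported on linearly independent vectors. The level of such a vertex is $g + t_5 + \cdots + t_8$. Hence the levels are $g$, $g + |x|$ and $g + |y|$.

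The $2$-associahedron $W_{2,1}$ is an octagon. A levelled pair belonging to one of its vertices has one node in $T$ and two in $T'$. Their levels occur in a fixed order $\lambda_1 < \lambda_2 < \lambda_3$ and are otherwise arbitrary. On the eight edges, in cyclic order, we have alternately $\lambda_1 = \lambda_2$ and $\lambda_2 = \lambda_3$. The numbers $g$, $g+|x|$, $g+|y|$ behave in the same way on the eight sectors and rays of the plane. So $O$ models the space of levelled pairs for $(2,1)$, with the levels of their nodes.

A levelled pair for $(0^s,2,1)$ consists of a levelled pair for $(2,1)$ and $s$ further coordinates $x_1, \ldots, x_s$ of $T$, listed outward from the leaf $s+1$. All nodes of the smaller pair lie on or over the path to this leaf. So the type consists of the type of the smaller pair, the cone of $(x_1, \ldots, x_s)$ in $\cL_s$, and the signs of all $\lambda_j - \max (x_1, \ldots, x_i)$. By Lemmas~\ref{lem:model} and~\ref{lem:records}, we obtain $\Sigma (R_s \star O)$.
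\end{proof}

\subsection{An obstruction}
Let $F$ be a three dimensional face of any secondary polytope $\Sigma (A)$, with normal cone $\sigma \subset N$. The normal fan of $F$ lies in $N / \textnormal{span} (\sigma) \cong \R^3$. It divides the unit sphere into convex polygons, which we call \textbf{regions}. Their edges have length less than $\pi$, and their angles are less than $\pi$. Let $\Gamma$ be the graph formed by these edges. A vertex of $\Gamma$ of degree $d$ corresponds to a facet of $F$ with $d$ sides. For a vertex $p$ of a region $\Delta$, the \textbf{lune} $\Lambda (p, \Delta)$ is the part of the sphere in the interior of $\textnormal{cone} (\Delta) + \R p$.

Let $\cK$ be the set of images in $\R^3$ of the Gale cones which contain $\sigma$. Call a vertex $p$ of $\Gamma$ \textbf{essential} if $\R_{\geq 0} p$ or $\R p$ belongs to $\cK$.

\begin{proposition} \label{prop:essential}
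The graph $\Gamma$ has the following properties.
\begin{enumerate}
\item At an inessential vertex, every edge is continued by another edge on the same great circle. In particular, vertices of odd degree are essential.
\item If $p$ is essential, then no lune $\Lambda (p, \Delta)$ contains an essential vertex.
\item At least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item Every edge lies on a great circle arc of length less than $\pi$ whose endpoints are essential vertices.
\item If $p$ is essential, then $-p$ is an essential vertex, and every edge at $p$ extends within $\Gamma$ to a half great circle from $p$ to $-p$.
\end{enumerate}
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:gale} near a relative interior point of $\sigma$. A Gale cone containing this point contains $\sigma$, and near the point it agrees with the preimage of its image in $\R^3$. So every member of $\cK$ is a union of cones of the normal fan of $F$, and every cone of that fan is an intersection of members of $\cK$. Each member is generated by some of the images $\bar{b}_a$ of the $b_a$. The set $\cK$ is closed under taking faces and under adding any $\bar{b}_a$ as a generator.

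An edge of $\Gamma$ is on the boundary of a region, and hence on the boundary of a three dimensional member of $\cK$. It therefore lies in a two dimensional member $K$. Any such member meets the sphere inside of $\Gamma$. An endpoint of the edge on the relative boundary of $K$ lies in a one dimensional face of $K$, and is essential. At any other endpoint the edge is continued within $K$. This proves (1).

An essential vertex $q$ is a positive multiple of some $\bar{b}_a$. If $p$ is essential and $q \neq \pm p$, add this generator to the ray or line through $p$ in $\cK$. We see that the short arc from $p$ to $q$ lies in $\Gamma$. For $q \in \Lambda (p, \Delta)$ this arc would enter the interior of $\Delta$, which proves (2).

Suppose that $\{0\} \in \cK$. Then every nonzero $\bar{b}_a$ gives an essential vertex. The generators of $K$ cut it into sectors of angle less than $\pi$, and the edge lies in one of them. So (a) holds. If $\{0\} \notin \cK$, then $\cK$ contains no ray, so $\R p \in \cK$ for every essential $p$. For an edge at $p$, the cone $K$ has a generator strictly on the same side of $\R p$ as the edge. Adding it to $\R p$ gives a half-plane in $\cK$ which contains the edge. So (b) holds.
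\end{proof}

At a vertex of degree four, an edge can only be continued along its great circle by the opposite edge, since the angles of the regions are less than $\pi$. We will also use the standard fact that a spherical quadrilateral with all four angles less than $\pi$ is convex and lies in an open hemisphere.

\begin{definition}
A \textbf{domino} in $\Gamma$ is a pair of quadrilateral regions $\Delta = pqml$ and $\Delta' = p'qml'$ with the common edge $qm$, for which $p$ and $p'$ have odd degree and $q$ and $m$ have degree four.
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.2]
\draw[thick] (-1.4,0) rectangle (1.4,1);
\draw[thick] (0,-.45) -- (0,1.45);
\foreach \x in {-1.4,0,1.4} \foreach \y in {0,1} \fill (\x,\y) circle (1.6pt);
\node[above left] at (-1.4,1) {$p$};
\node[above right] at (0,1) {$q$};
\node[above right] at (1.4,1) {$p'$};
\node[below left] at (-1.4,0) {$l$};
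\node[below right] at (0,0) {$m$};
\node[below right] at (1.4,0) {$l'$};
\node at (-.7,.5) {$\Delta$};
\node at (.7,.5) {$\Delta'$};
\end{tikzpicture}
\caption{A domino.}
\end{figure}

\begin{lemma} \label{lem:domino}
If $\Gamma$ contains a domino, then alternative (b) of Proposition~\ref{prop:essential} holds, and the paths $pqp'$ and $lml'$ are great circle arcs. Thus $\Delta \cup \Delta'$ is a convex quadrilateral with corners $p, p', l', l$.
\end{lemma}
\begin{proof}
The vertices $p$ and $p'$ are essential. Since $m \in \Lambda (p, \Delta)$, the vertex $m$ is inessential, so $lml'$ is a great circle arc.

Suppose that (a) holds. Then $lm$ lies on an arc of length less than $\pi$ with essential endpoints $e$ and $e'$. This arc cannot end at $m$, so it passes through $e, l, m, l', e'$ in this order, where possibly $e = l$ or $e' = l'$. Place $q$ at the north pole. Choose longitudes so that $m$, $p$ and $p'$ have longitudes $0$, $-\theta$ and $\theta'$, where $\theta, \theta' \in (0,\pi)$ are the angles of $\Delta$ and $\Delta'$ at $q$. The great circle through $l$ and $m$ misses the poles. So $e$ and $e'$ have longitudes $-\varphi$ and $\varphi'$ with
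\begin{align} \label{eq:longitude}
\varphi > 0, \qquad \varphi' > 0, \qquad \varphi + \varphi' < \pi.
\end{align}

The arc from $l$ through $m$ to $e'$ has length less than $\pi$, so $e'$ lies strictly on the same side of the great circle $pl$ as $\Delta$. As $e' \notin \Lambda (p, \Delta)$, it cannot also lie strictly on the same side of the great circle $pq$ as $\Delta$. That side consists of the longitudes in $(-\theta, \pi - \theta)$. Hence $\varphi' \geq \pi - \theta$, and by symmetry $\varphi \geq \pi - \theta'$. Now \eqref{eq:longitude} gives $\theta + \theta' > \pi$.

The opposite edges $qp$ and $qp'$ therefore do not continue each other, so $q$ is essential. Then $e \notin \Lambda (q, \Delta)$ and $e' \notin \Lambda (q, \Delta')$, which says that $\varphi \geq \theta$ and $\varphi' \geq \theta'$. This gives $\varphi + \varphi' > \pi$, contradicting \eqref{eq:longitude}.

So (b) holds. The edge $pq$ then extends beyond $q$, and it does so along $qp'$.
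\end{proof}

\begin{proposition} \label{prop:forbidden}
Neither $W_{2,2}$ nor $W_{3,1}$ is the face poset of a face of a secondary polytope.
\end{proposition}
\begin{proof}
We first list the facets of these posets using the product formula. A collision of two consecutive points on a line gives an octagon, and a collision of three gives a quadrilateral. The other facets are indexed by the ordered partitions of the four points into $d \geq 2$ blocks which respect the order on both lines. Such a facet is the product of $K_d$ with the $2$-associahedra of the blocks. Partitions into three blocks, or into two pairs, give quadrilaterals. Partitions with a block of size three give hexagons or octagons. The pentagons are exactly the partitions into four blocks. We need three incidences.
\begin{enumerate}[label=(\roman*)]
\item A pentagon is adjacent to the five partitions obtained by merging two or three consecutive blocks.
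\item A partition into three blocks is adjacent, along opposite edges, to the two partitions obtained by merging two consecutive blocks.
\item The vertex $(wx)(yz)$ of a pentagon $w|x|y|z$ lies on exactly four facets. In cyclic order they are $w|x|y|z$, $\ wx|y|z$, $\ wx|yz$ and $w|x|yz$.
\end{enumerate}
The first two come from the facets of $K_4$ and $K_3$. For the third, put the node of $T$ at level $0$. The levels of the three nodes of $T'$ then range over the cone $\lambda_0 \geq \lambda_1, \lambda_2 \geq 0$, whose four rays are the listed partitions.

Suppose that $F$ realizes $W_{2,2}$, with points $1,2$ on the first line and $\bar{1}, \bar{2}$ on the second. The vertex $m = 1\bar{1}|2\bar{2}$ of $\Gamma$ has degree four. Each of its two blocks can be ordered in two ways. So by (iii), all four regions at $m$ are quadrilaterals in which the vertex opposite to $m$ has degree five. The neighbors of $m$ have degree four, so any two consecutive regions at $m$ form a domino. By Lemma~\ref{lem:domino}, the union of the four regions is a convex quadrilateral whose corners have degree five. These corners are essential, and each lies in a lune of the opposite one. This contradicts Proposition~\ref{prop:essential}(2).

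Now suppose that $F$ realizes $W_{3,1}$, with points $1,2,3$ on the first line and $\bar{1}$ on the second. The vertices of $\Gamma$ of degree five are
\[
p_0 = \bar{1}|1|2|3, \qquad p_1 = 1|\bar{1}|2|3, \qquad p = 1|2|\bar{1}|3, \qquad p' = 1|2|3|\bar{1}.
\]
By (iii), the last two form a domino with
\[
q = 1|2|3\bar{1}, \qquad m = 12|3\bar{1}, \qquad l = 12|\bar{1}|3, \qquad l' = 12|3|\bar{1}.
\]
Lemma~\ref{lem:domino} shows that (b) holds, so $-p$ is a vertex of degree five. As $p$ and $p'$ are corners of a convex quadrilateral, they are not antipodal. Thus $-p$ is $p_0$ or $p_1$. By (i), the vertex $u = 12\bar{1}|3$ is adjacent to both of these, so it is adjacent to $-p$.

The corner $l$ lies in $\Lambda = \Lambda (p', \Delta')$ and is therefore inessential. By (ii), the edge $lu$ is opposite to $lm$, so $u$ lies on the great circle through $l$ and $l'$. The boundary of $\Lambda$ is contained in $\Gamma$ by (b). The edge $lu$ cannot cross it, so $u$ lies in the closure of $\Lambda$.

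Let $H$ be the closed hemisphere bounded by the great circle $pp'$ which contains $\Lambda$. Let $\mu \subset \Gamma$ be the half great circle from $p'$ through $l'$ to $-p'$. It cuts $H$ into two parts, with $\Lambda$ and $p$ in one and $-p$ in the other. The great circle through $l$ and $l'$ meets $\mu$ only at $l'$, so $u \notin \mu$. The edge from $u$ to $-p$ lies in $H$ and joins the two parts, so it crosses $\mu$. This is impossible, since edges of $\Gamma$ do not cross.
\end{proof}

\begin{theorem} \label{thm:classification}
If $|\bn| \geq 4$, then the following are equivalent.
\begin{enumerate}
\item $\bn$ is concentrated,
\item $W_\bn$ is a secondary polytope,
\item $W_\bn$ is a face of a secondary polytope.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:concentrated} shows that (1) implies (2), and (2) clearly implies (3). Suppose that $\bn$ is not concentrated. Choose $j$ so that $n_1 + \cdots + n_j$ and $n_{j+1} + \cdots + n_r$ are both positive. Since $|\bn| \geq 4$, there are positive integers $s$ and $t$ with $s + t = 4$ which do not exceed these respective sums.

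Take a levelled pair in which the root node of $T$ has two children and separates the first $j$ leaves from the others. Let the root node of $T'$ lie over it, with $s$ descending edges on the left and $t$ on the right. By the product formula, the face of this type is a product with the factor $W_{s,t}$. So $W_\bn$ has a face isomorphic to $W_{2,2}$ or to $W_{3,1} \cong W_{1,3}$. By Proposition~\ref{prop:forbidden}, (3) fails.
\end{proof}

Proposition~\ref{prop:three} shows that the hypothesis $|\bn| \geq 4$ is needed. For two lines the classification is complete, since $W_{1,1}$ is an interval and $W_{2,1}$ is covered by that proposition. Thus $W_{m,n}$ is a secondary polytope if and only if $mn = 0$ or $m + n \leq 3$. In dimension three and higher, the multiplihedra realized in \cite{kp} are the only secondary polytopes in this family.

\end{document}
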